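# The Degrees-of-Freedom Region of the MIMO Three-Way Channel with Node-Intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the node-intermittent MIMO three-way channel, three full-duplex nodes exchange six independent messages while one node is available only part of the time. Neu, Chaaban, Sezgin and Alouini found the sum degrees-of-freedom (DoF) of this channel and showed that adaptive encoding enlarges its DoF region, but left that region undetermined. We determine it for all antenna numbers and all availability probabilities. It is described by twelve linear inequalities, five of which are new converse bounds. More generally, we determine the DoF region when all three nodes are intermittent with an arbitrary joint distribution. The optimal scheme is linear: it superimposes, on aligned fresh symbols, combinations that two nodes know and the third needs. Our outer bound also holds when links fail individually, and we show by example that it is then not always tight.

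## I. Introduction

Every node of a multi-way network both transmits and receives, so it can reuse whatever it overhears. This matters especially when connectivity is unreliable, because signals then often reach the wrong node. The smallest network with this feature is the three-way channel (3WC), the three-node version of Shannon's two-way channel [1].

### A. The Three-Way Channel with Intermittency

For permanent links, the sum-DoF of the MIMO 3WC was studied in [2], [3], and the capacity region of the single-antenna 3WC was approximated in [4]. Intermittency was introduced in [5], [6]. In the model of [6], node 1 is available with probability $\tau$ in each time slot, and the encoders know only past states.

That work establishes the sum-DoF, an inner bound on the DoF region, and an example in which relaying beats every non-adaptive scheme. It determines the region itself only without intermittency. We are not aware of later work that closes this gap.

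### B. Delayed State Information

Our scheme builds on the retransmission of overheard signals, an idea developed for broadcast erasure channels [7], [8], MIMO broadcast channels [9] and binary fading interference channels [10]. Han and Wang [11] used it in a three-node packet erasure network in which the nodes take turns. In the 3WC all nodes transmit at once and their signals add up. We therefore combine retransmission with zero-forcing and alignment as in [2], [6], and with real-valued signaling as in [12].

Our converse follows the principle behind the entropy leakage lemma of [10]: a transmitter that does not know the current state cannot choose who hears it.

### C. Outline and Overview of Results

Section II gives the model and Section III the results. Section IV proves achievability and converse for node intermittency. Section V shows that the same formula fails for general link intermittency. Three technical lemmas are proved in the Appendix.

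### D. Notation

The indices $i,j,k$ always denote the three nodes in some order. We write $\bar\tau=1-\tau$ and $x^+=\max\{x,0\}$, and $[\mathbf A;\mathbf B]$ stacks two matrices vertically. Two subspaces are *transversal* if their intersection is zero or their sum is the whole space.

## II. System Model and Prerequisites

### A. The MIMO Three-Way Channel with Intermittency

Node $i$ has $M_i\ge1$ antennas and messages $\mathbf W_i=(W_{ij},W_{ik})$. The six messages are independent and uniform. In slot $\ell$, node $k$ receives

$$\mathbf Y_{k,\ell}=S_{ik,\ell}\mathbf H_{ik}\mathbf X_{i,\ell}+S_{jk,\ell}\mathbf H_{jk}\mathbf X_{j,\ell}+\mathbf Z_{k,\ell}.\tag{1}$$

The noise is $\mathcal{CN}(\mathbf 0,\mathbf I)$, independent across nodes and slots, and $\sum_{\ell=1}^n\mathbb E\|\mathbf X_{i,\ell}\|^2\le n\rho$. The channel matrices are constant and known to all nodes. Their entries are drawn independently from a continuous distribution, and all results hold almost surely.

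The links have states $S_{ij,\ell}=S_{ji,\ell}\in\{0,1\}$. The triples $S_\ell=(S_{12,\ell},S_{13,\ell},S_{23,\ell})$ are i.i.d. and independent of messages and noise. Encoding is adaptive: $\mathbf X_{i,\ell}$ is a function of $(\mathbf W_i,\mathbf Y_i^{\ell-1},S^{\ell-1})$. Node $i$ decodes from $(\mathbf W_i,\mathbf Y_i^n,S^n)$.

Let $\mathcal C(\rho)$ be the capacity region. As in [6], the DoF region $\mathcal D$ consists of the tuples $\mathbf d=(d_{12},d_{13},d_{21},d_{23},d_{31},d_{32})\in\mathbb R_+^6$ with

$$\boldsymbol\beta\cdot\mathbf d\le\limsup_{\rho\to\infty}\ \sup_{\mathbf R\in\mathcal C(\rho)}\frac{\boldsymbol\beta\cdot\mathbf R}{\log\rho}\qquad\text{for all }\boldsymbol\beta\in\mathbb R_+^6 .$$

We consider three nested models.

- *Link intermittency:* the distribution of $S$ is arbitrary.
- *Node intermittency:* $S_{ij}=A_iA_j$, where the availabilities $(A_1,A_2,A_3)\in\{0,1\}^3$ have an arbitrary joint distribution. The number of active links is then 0, 1 or 3.
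- *One intermittent node:* $A_2=A_3=1$ and $A_1\sim\mathrm{Bern}(\tau)$ with $0<\tau\le1$. This is the model of [6].

Define

$$\begin{aligned}m_i&=\min\{M_i,M_j+M_k\},& m_{ij}&=\min\{m_i,m_j\},\\ r_{ij}&=m_i-m_{ik},& c_k&=m_{ik}+m_{jk}-m_k.\end{aligned}\tag{2}$$

Note that $m_i\le m_j+m_k$ and $c_k\ge0$. Further, put $p_i=\Pr[S_{ij}=S_{ik}=1]$ and $p_{ij}=\Pr[S_{ij}=1,S_{ik}=0]$. The cut-set value of node $i$, in either direction, is

$$\Gamma_i=p_im_i+p_{ij}m_{ij}+p_{ik}m_{ik}.\tag{3}$$

### B. Prerequisites

**Lemma 1 (Generic Channels).** *Almost surely:*

*(G1) $\mathbf H_{ij}$ has rank $m_{ij}$, and both $[\mathbf H_{ij};\mathbf H_{ik}]$ and $[\mathbf H_{ji}\ \mathbf H_{ki}]$ have rank $m_i$.*

*If each node $i$ keeps only its first $m_i$ antennas, then (G1) remains true and the following also hold.*

*(G2) The following matrix is nonsingular:*
$$\tilde{\mathbf H}=\begin{bmatrix}\mathbf 0&\mathbf H_{21}&-\mathbf H_{31}\\-\mathbf H_{12}&\mathbf 0&\mathbf H_{32}\\\mathbf H_{13}&-\mathbf H_{23}&\mathbf 0\end{bmatrix}.$$

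*(G3) Let $\mathcal A_k=\operatorname{span}\mathbf H_{ik}\cap\operatorname{span}\mathbf H_{jk}$, let $\mathcal N_{ij}=\ker\mathbf H_{ik}$, and let $\mathcal M_{ij}$ be the preimage of $\mathcal A_k$ under $\mathbf H_{ik}$. Then each of $\mathcal N_{ij},\mathcal M_{ij}$ is transversal to each of $\mathcal N_{ik},\mathcal M_{ik}$.*

By (G1), the spaces $\mathcal A_k$, $\mathcal N_{ij}$ and $\mathcal M_{ij}$ have dimensions $c_k$, $r_{ij}$ and $r_{ij}+c_k$.

For a random vector $\mathbf A$ with finite second moment, let
$$J(\mathbf A\mid C)=h(\mathbf A+\mathbf Z'\mid C)-h(\mathbf Z'),$$
where $\mathbf Z'\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ is independent of $(\mathbf A,C)$.

**Lemma 2 (Entropy in Noise).** *$J$ is nonnegative, is subadditive under stacking of vectors, and does not increase under further conditioning. It is unchanged if a function of $C$ is added to $\mathbf A$. For fixed matrices $\mathbf L,\mathbf L'$ and $r=\operatorname{rank}[\mathbf L;\mathbf L']-\operatorname{rank}\mathbf L$,*
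$$J(\mathbf L'\mathbf A\mid C)\le J(\mathbf L\mathbf A\mid C)+r\log(1+\mathbb E\|\mathbf A\|^2)+O(1),$$
*where the constant depends only on $\mathbf L$ and $\mathbf L'$.*

## III. Main Results

| Model | Known from [6] | This paper |
|---|---|---|
| One intermittent node | Sum-DoF, inner bound on the region | DoF region (Theorem 1) |
| Node intermittency | Not treated | DoF region (Theorem 2) |
| Link intermittency | Proposed as future work | Outer bound, not always tight (Theorem 3) |

We begin with the model of [6]. By symmetry we may assume $M_2\ge M_3$.

**Theorem 1 (DoF Region with One Intermittent Node).** *For $M_2\ge M_3$, the DoF region is the set of all $\mathbf d\in\mathbb R_+^6$ satisfying*

$$\begin{aligned}
d_{12}+d_{13}&\le\tau m_1&&\text{(4a)}\\
d_{31}+d_{32}&\le m_3&&\text{(4b)}\\
d_{21}+d_{31}&\le\tau m_1&&\text{(4c)}\\
d_{21}+d_{31}+\tau d_{23}&\le\tau\max\{m_1,m_2\}&&\text{(4d)}\\
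d_{21}+d_{31}+\tau d_{32}&\le\tau\max\{m_1,m_3\}&&\text{(4e)}\\
d_{21}+d_{31}+\tau(d_{23}+d_{32})&\le\tau(m_2+m_3)&&\text{(4f)}\\
d_{12}+d_{32}+d_{31}&\le\tau m_2+\bar\tau m_3&&\text{(4g)}\\
d_{12}+d_{32}+d_{13}+\bar\tau d_{31}&\le\tau\max\{m_1,m_2\}+\bar\tau m_3&&\text{(4h)}\\
d_{13}+d_{23}&\le m_3&&\text{(4i)}\\
d_{13}+d_{23}+d_{21}&\le\tau m_2+\bar\tau m_3&&\text{(4j)}\\
d_{13}+d_{23}+d_{12}&\le\tau\max\{m_1,m_3\}+\bar\tau m_3&&\text{(4k)}\\
d_{13}+d_{23}+d_{12}+\bar\tau d_{21}&\le\tau\max\{m_1,m_3\}+\bar\tau m_3+\tau\bar\tau(m_2-m_3).&&\text{(4l)}
\end{aligned}$$

*Proof.* Section IV-C derives this from Theorem 2. ∎

Inequalities (4a)–(4c) and (4i) are cut-set bounds, and (4g), (4j), (4k) are genie-aided bounds of the kind used in [6]. The remaining five are new as converse bounds. Constraints of the form (4d), (4e) occur in the *inner* bound of [6], and a related bound for non-adaptive encoders is [5, Lemma 2].

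Both sides of the earlier gap were loose.

- The inner bound of [6] is strictly smaller than $\mathcal D$ for all antenna numbers and all $0<\tau<1$. The tuple with $d_{13}=\tau m_{13}$, $d_{23}=m_3-\tau m_{13}$ and all other entries zero satisfies (4), but violates the constraint $d_{13}+\tau d_{23}\le\tau M_3$ of that bound.
- With single antennas and $0<\tau<1$, the tuple $(\tau,0,\tau,\bar\tau,0,\bar\tau)$ satisfies the cut-set and genie-aided bounds of [6], but violates (4d). Encoders that knew the current state could achieve it by switching between two two-way channels. The delay therefore shrinks the region.

For the general result, define

$$f_{ij}(\lambda)=p_i(r_{ij}+\lambda)+p_{ij}\min\{r_{ij}+\lambda,m_{ij}\}+p_{ik}\lambda,\tag{5}$$

$$g_k(\lambda_{ij},\lambda_{ji})=p_k\max\{\lambda_{ij},\lambda_{ji},\lambda_{ij}+\lambda_{ji}-c_k\}+p_{ki}\lambda_{ij}+p_{kj}\lambda_{ji}.\tag{6}$$

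Let $\mathcal P$ be the set of $\mathbf d\in\mathbb R_+^6$ for which there are six numbers $\lambda_{ij}\ge0$ such that, for all $i,j,k$,

$$\begin{aligned}
d_{ij}+d_{ik}&\le\Gamma_i,&&\text{(7a)}\\
d_{ij}&\le f_{ij}(\lambda_{ij}),&&\text{(7b)}\\
d_{ik}+d_{jk}+g_k(\lambda_{ij},\lambda_{ji})&\le\Gamma_k.&&\text{(7c)}
\end{aligned}$$

The set $\mathcal P$ is a polytope and is closed under decreasing coordinates within $\mathbb R_+^6$. The number $\lambda_{ij}$ measures the leakage of $W_{ij}$ towards node $k$. Condition (7b) says how much rate a given leakage permits, and (7c) charges that leakage to node $k$.

**Theorem 2 (DoF Region under Node Intermittency).** *For all antenna numbers and every joint distribution of $(A_1,A_2,A_3)$, we have $\mathcal D=\mathcal P$.*

*Proof.* Achievability is shown in Section IV-A and the converse in Section IV-B. ∎

**Corollary 1.** *If every node has $M$ antennas and is available independently with probability $\tau$, the sum-DoF is $2M\tau^2(2-\tau)$.*

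*Proof.* All $\Gamma_i$ equal $\Gamma=M\tau^2(2-\tau)$. Since $f_{ij}(\lambda)\le\Gamma\lambda/M$, condition (7b) gives $g_k\ge(d_{ij}+d_{ji})/2$. Summing (7c) over $k$ bounds the sum-DoF by $2\Gamma$. The choice $d_{ij}=\Gamma/3$, $\lambda_{ij}=M/3$ attains this value. ∎

The restriction to node intermittency in Theorem 2 cannot be dropped.

**Theorem 3 (Link Intermittency).** *For every distribution of the link states, $\mathcal D\subseteq\mathcal P$. There is a distribution for which the inclusion is strict, already with single antennas.*

*Proof.* The inclusion is proved in Section IV-B, and the example is given in Section V. ∎

## IV. Node Intermittency

### A. An Adaptive Linear Scheme

The scheme rests on two observations. A fresh symbol need not reach its destination at once: as soon as any node hears it, it can be replaced by a combination known to both other nodes. Such a combination can then be sent on top of all other signals, because the unintended receiver can cancel it.

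In this subsection node $i$ uses $m_i$ antennas. All spaces are regarded as real vector spaces, and **dimension and rank mean half the real dimension**. Complex subspaces thus keep their usual dimension, and half-integers become possible. For a state $s$, put

$$\mathbf G_i(s)=[s_{ij}\mathbf H_{ij};\,s_{ik}\mathbf H_{ik}],\qquad\mathbf F_k(s)=[s_{ik}\mathbf H_{ik}\ \ s_{jk}\mathbf H_{jk}].$$

#### 1) Signal spaces

**Lemma 3.** *There are increasing chains of real subspaces $\mathcal V_{ij}(v)\subseteq\mathbb C^{m_i}$ of dimension $v\in\{0,\frac12,\dots,m_i\}$ such that:*

1. *$\mathcal V_{ij}(r_{ij})=\ker\mathbf H_{ik}$;*
2. *$\mathcal V_{ij}(v)$ and $\mathcal V_{ik}(v')$ are transversal for all $v,v'$;*
3. *$\mathbf H_{ik}\mathcal V_{ij}(r_{ij}+x)=\mathbf H_{jk}\mathcal V_{ji}(r_{ji}+x)$ for all half-integers $0\le x\le c_k$.*

An *allocation* is a tuple of half-integers $v_{ij}\ge0$ with $v_{ij}+v_{ik}\le m_i$. Write $\mathcal V_{ij}=\mathcal V_{ij}(v_{ij})$ and $\xi_{ij}=(v_{ij}-r_{ij})^+$. Properties 1 and 2 give

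$$\dim\mathbf H_{ik}\mathcal V_{ij}=\xi_{ij},\qquad\dim\mathbf H_{ij}\mathcal V_{ij}=\min\{v_{ij},m_{ij}\}.\tag{8}$$

By property 3, the spaces $\mathbf H_{ik}\mathcal V_{ij}$ and $\mathbf H_{jk}\mathcal V_{ji}$ are nested if $\min\{\xi_{ij},\xi_{ji}\}\le c_k$. Otherwise they meet exactly in $\mathcal A_k$. Hence

$$\dim(\mathbf H_{ik}\mathcal V_{ij}+\mathbf H_{jk}\mathcal V_{ji})=\max\{\xi_{ij},\xi_{ji},\xi_{ij}+\xi_{ji}-c_k\}.\tag{9}$$

We also have, in every state,

$$\mathbf G_i(s)\mathcal V_{ij}\cap\mathbf G_i(s)\mathcal V_{ik}=\{\mathbf 0\}.\tag{10}$$

Indeed, $\mathcal V_{ij}\cap\mathcal V_{ik}=\{\mathbf 0\}$ by property 2. If both links of node $i$ are active, then $\mathbf G_i(s)$ is injective. If only the link to $k$ is active, then $\mathcal V_{ij}$ either lies in $\ker\mathbf H_{ik}$ or contains it, and (10) follows in both cases. The link to $j$ is symmetric.

Define the numbers of *released* and of *interference-free* dimensions by

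$$u_{ij}=\dim\mathbf G_i(S)\mathcal V_{ij},\qquad e_k=\operatorname{rank}\mathbf F_k(S)-\dim(S_{ik}\mathbf H_{ik}\mathcal V_{ij}+S_{jk}\mathbf H_{jk}\mathcal V_{ji}).$$

By (8) and (9), their means are $\mathbb Eu_{ij}=\psi_{ij}(v_{ij})$ and $\mathbb Ee_k=\Gamma_k-g_k(\xi_{ij},\xi_{ji})$, where

$$\psi_{ij}(v)=p_iv+p_{ij}\min\{v,m_{ij}\}+p_{ik}(v-r_{ij})^+.$$

#### 2) Time sharing

**Lemma 4.** *For each $\mathbf d\in\mathcal P$ there is a random allocation, independent of $S$, with $\mathbb Eu_{ij}=d_{ij}$ and $\mathbb Ee_k\ge d_{ik}+d_{jk}$.*

*Proof.* The function $\psi_{ij}$ is continuous and nondecreasing, and $\psi_{ij}(0)=0$. Direct substitution shows that

$$\psi_{ij}(v)+\psi_{ik}(m_i-v)=\Gamma_i\quad(0\le v\le m_i),\qquad\psi_{ij}(r_{ij}+\lambda)=f_{ij}(\lambda).$$

Let $v_{ij}$ be the least real number in $[0,m_i]$ with $\psi_{ij}(v_{ij})=d_{ij}$. The first identity and (7a) give $v_{ij}+v_{ik}\le m_i$. The second identity and (7b) give $\xi_{ij}\le\lambda_{ij}$. By (7c), $\Gamma_k-g_k(\xi_{ij},\xi_{ji})\ge d_{ik}+d_{jk}$.

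It remains to round to half-integers. Take one uniform $\theta\in(0,1)$ for all six pairs, and set

$$\hat v_{ij}=\tfrac12\big(\lfloor v_{ij}+\theta\rfloor+\lfloor v_{ij}+1-\theta\rfloor\big).$$

Then $\mathbb E\hat v_{ij}=v_{ij}$. Almost surely $\lfloor v_{ij}+\theta\rfloor+\lfloor v_{ik}+1-\theta\rfloor\le m_i$, and the same holds with $j,k$ exchanged. So $\hat{\mathbf v}$ is an allocation.

Both $\psi_{ij}(v_{ij})$ and $g_k(\xi_{ij},\xi_{ji})$ are affine on each closed cell cut out by the hyperplanes $v_{ij}\in\mathbb Z$ and $v_{ij}-v_{ji}\in\mathbb Z$. The rounding is monotone, fixes integers and commutes with integer shifts. Hence $\hat{\mathbf v}$ stays in a closed cell containing $\mathbf v$, and the means of these functions equal their values at $\mathbf v$. ∎

#### 3) Transmission

We first ignore the noise and describe a frame of $T$ slots. The allocations of the slots are i.i.d. as in Lemma 4 and known to all nodes. In slot $\ell$, node $i$ has a fresh data vector $\mathbf a_{ij,\ell}\in\mathcal V_{ij}$ for node $j$.

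A *form* is a real linear function of the data. Given the allocations and states, every real coordinate of every signal will be a form. We track the following spaces of forms:

- $\mathcal K_{k,\ell}$, spanned by the data and the received signals of node $k$ up to slot $\ell$;
- $\mathcal U_{ik,\ell}$, spanned by the coordinates of $\mathbf G_i(S_t)\mathbf a_{ik,t}$ for $t\le\ell$;
- $\mathcal U_{k,\ell}=\mathcal U_{ik,\ell}+\mathcal U_{jk,\ell}$, the data released for node $k$.

The *backlog* of node $k$ is $b_{k,\ell}=\dim\big((\mathcal U_{k,\ell}+\mathcal K_{k,\ell})/\mathcal K_{k,\ell}\big)$. The scheme maintains the invariant

$$\mathcal U_{k,\ell}\subseteq\mathcal K^+_{k,\ell}:=\mathcal K_{k,\ell}+(\mathcal K_{i,\ell}\cap\mathcal K_{j,\ell}),\tag{11}$$

which is trivial for $\ell=0$.

Suppose that $b_{k,\ell-1}\ge m_i+m_j$. Choose $2(m_i+m_j)$ forms in $\mathcal U_{k,\ell-1}$ that are linearly independent modulo $\mathcal K_{k,\ell-1}$. By (11), each is congruent modulo $\mathcal K_{k,\ell-1}$ to a form in $\mathcal K_{i,\ell-1}\cap\mathcal K_{j,\ell-1}$. Use the latter forms as the real coordinates of two vectors $\mathbf q_{ik,\ell}\in\mathbb C^{m_i}$ and $\mathbf q_{jk,\ell}\in\mathbb C^{m_j}$. If $b_{k,\ell-1}<m_i+m_j$, set both vectors to zero.

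Node $i$ sends

$$\mathbf x_{i,\ell}=\mathbf a_{ij,\ell}+\mathbf a_{ik,\ell}+\mathbf q_{ij,\ell}+\mathbf q_{ik,\ell}.\tag{12}$$

The coefficients depend only on the allocations and on $S^{\ell-1}$, so this is an admissible adaptive encoder. The next lemma is the key to preserving (11).

**Lemma 5 (Exchange).** *Consider one noiseless slot in which all links are active. Let $K_i$ be the space of real linear functions of $(\mathbf x_1,\mathbf x_2,\mathbf x_3)$ spanned by the coordinates of $\mathbf x_i$ and $\mathbf y_i$. Then $K_k+(K_i\cap K_j)$ contains every real linear function of $(\mathbf x_1,\mathbf x_2,\mathbf x_3)$.*

*Proof.* Let $Z_i$ be the space of input triples on which $K_i$ vanishes. The annihilator of $K_k+(K_i\cap K_j)$ is $Z_k\cap(Z_i+Z_j)$. It therefore suffices to show that $\mathbf n_1+\mathbf n_2+\mathbf n_3=\mathbf 0$ with $\mathbf n_i\in Z_i$ forces all $\mathbf n_i=\mathbf 0$.

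Since the $i$-th block of $\mathbf n_i$ vanishes, we can write
$$\mathbf n_1=(\mathbf 0,\mathbf t_2,-\mathbf t_3),\quad\mathbf n_2=(-\mathbf t_1,\mathbf 0,\mathbf t_3),\quad\mathbf n_3=(\mathbf t_1,-\mathbf t_2,\mathbf 0).$$
The conditions $\mathbf y_i(\mathbf n_i)=\mathbf 0$ read $\tilde{\mathbf H}[\mathbf t_1;\mathbf t_2;\mathbf t_3]=\mathbf 0$, and (G2) finishes the proof. ∎

For example, let $y_1=x_2+x_3$, $y_2=x_1+x_3$ and $y_3=x_1+hx_2$ with $h\ne1$. Nodes 1 and 3 can both compute $x_1+hx_2+hx_3$, and this value reveals all inputs to node 2.

We now verify (11). First, the coordinates of $\mathbf G_i(S_\ell)\mathbf x_{i,\ell}$ lie in $\mathcal K^+_{k,\ell}$:

- If all links are active, this is Lemma 5.
- If only the link between $i$ and $k$ is active, node $k$ receives $\mathbf H_{ik}\mathbf x_{i,\ell}$.
- If only the link between $i$ and $j$ is active, nodes $i$ and $j$ both know $\mathbf H_{ij}\mathbf x_{i,\ell}$.
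- In every other state of a node-intermittent channel, $\mathbf G_i(S_\ell)=\mathbf 0$.

Next, the coordinates of $\mathbf q_{ij,\ell}$ lie in $\mathcal K_{k,\ell-1}$, and those of $\mathbf q_{ik,\ell}$ lie in $\mathcal K_{i,\ell-1}\cap\mathcal K_{j,\ell-1}$. Subtracting them shows that $\mathbf G_i(S_\ell)(\mathbf a_{ij,\ell}+\mathbf a_{ik,\ell})$ has its coordinates in $\mathcal K^+_{k,\ell}$. By (10), $\mathbf G_i(S_\ell)\mathbf a_{ik,\ell}$ is a linear function of this vector. The same argument applies with $i,j$ exchanged, which proves (11).

#### 4) Decoding

The backlog always satisfies $b_{k,\ell}\le b_{k,\ell-1}+u_{ik,\ell}+u_{jk,\ell}$. We claim that

$$b_{k,\ell}\le b_{k,\ell-1}+u_{ik,\ell}+u_{jk,\ell}-e_{k,\ell}\qquad\text{if }b_{k,\ell-1}\ge m_i+m_j.\tag{13}$$

Let $\boldsymbol\Pi$ project orthogonally onto the complement of the interference space $S_{ik,\ell}\mathbf H_{ik}\mathcal V_{ij}+S_{jk,\ell}\mathbf H_{jk}\mathcal V_{ji}$. Then $\boldsymbol\Pi\mathbf F_k(S_\ell)$ has rank $e_{k,\ell}$. Node $k$ knows $\mathbf q_{ij,\ell}$ and $\mathbf q_{ji,\ell}$, so it can compute

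$$\boldsymbol\Pi\mathbf F_k(S_\ell)\,[\mathbf a_{ik,\ell}+\mathbf q_{ik,\ell};\ \mathbf a_{jk,\ell}+\mathbf q_{jk,\ell}].$$

The coordinates of this vector lie both in $\mathcal K_{k,\ell}$ and in $\mathcal U_{k,\ell}+\mathcal K_{k,\ell-1}$. They span dimension $e_{k,\ell}$ modulo $\mathcal K_{k,\ell-1}$. To see this, set the data of slot $\ell$ to zero, which does not affect $\mathcal K_{k,\ell-1}$, and recall that the coordinates of $\mathbf q_{ik,\ell},\mathbf q_{jk,\ell}$ are independent modulo that space.

Thus the natural surjection from $(\mathcal U_{k,\ell}+\mathcal K_{k,\ell-1})/\mathcal K_{k,\ell-1}$ onto $(\mathcal U_{k,\ell}+\mathcal K_{k,\ell})/\mathcal K_{k,\ell}$ has a kernel of dimension at least $e_{k,\ell}$. Its domain has dimension at most $b_{k,\ell-1}+u_{ik,\ell}+u_{jk,\ell}$. This proves (13).

Considering the last slot that starts with a backlog below $m_i+m_j$, we obtain

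$$b_{k,T}\le2(m_i+m_j)+\max_{0\le t\le T}\sum_{\ell=t+1}^T(u_{ik,\ell}+u_{jk,\ell}-e_{k,\ell}).$$

The summands are i.i.d. and bounded, and have nonpositive mean by Lemma 4. Doob's maximal inequality gives $\mathbb Eb_{k,T}=O(\sqrt T)$.

At the end of the frame, node $k$ knows a space of forms in the data $\mathbf a_{ik}^T$ alone, of dimension

$$\kappa_{ik}=\dim(\mathcal U_{ik,T}\cap\mathcal K_{k,T})\ge\sum_{\ell=1}^Tu_{ik,\ell}-b_{k,T}.$$

Consequently $\mathbb E\sum_{i\ne k}(Td_{ik}-\kappa_{ik})^+=O(\sqrt T)$. We fix a sequence of allocations for which this bound holds with the expectation taken over the states only.

#### 5) Achievable DoF region

Keep $T$ fixed and apply the same linear encoders and decoders in the noisy channel. There are finitely many state sequences in a frame, and no coefficient depends on $\rho$. The energy spent in a frame is therefore at most a constant times the total energy of the data and the noise. For large $\rho$, data power $\varepsilon\rho$ with a fixed small $\varepsilon>0$ meets the power constraint.

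By linearity, node $k$ obtains a linear image of $\mathbf a_{ik}^T$ of rank $\kappa_{ik}$, plus Gaussian noise of bounded covariance. No other data appear in it. Repeating the frame gives six memoryless point-to-point channels whose state $S^T$ is known at the receiver.

On such a channel, the mutual information between input and output given the state is achievable [13, Ch. 7]. Gaussian inputs give at least $\mathbb E[\kappa_{ik}]\log\rho-O(1)$ bits per frame, and hence at least $d_{ik}-O(T^{-1/2})$ DoF. Letting $T\to\infty$ proves $\mathcal P\subseteq\mathcal D$.

### B. Outer Bound

Here the state distribution is arbitrary and all antennas are present. Fix a large $\rho$, an achievable rate tuple, and a code so long that each error term in Fano's inequality is at most $n$. Put

$$d_{ij}=\frac{R_{ij}}{\log\rho},\qquad\bar J(\mathbf A\mid C)=\frac1{n\log\rho}\sum_{\ell=1}^nJ(\mathbf A_\ell\mid C_\ell).$$

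We write $\lesssim$ for an inequality that holds up to $O(1/\log\rho)$. For the vector $\mathbf X$ of all inputs, Lemma 2, Jensen's inequality and the power constraint give

$$\bar J(\mathbf L'\mathbf X\mid C)\lesssim\bar J(\mathbf L\mathbf X\mid C)+\operatorname{rank}[\mathbf L;\mathbf L']-\operatorname{rank}\mathbf L.\tag{14}$$

Let $W',W''$ be disjoint sets of messages and $\mathbf Y$ a collection of outputs. Write $\mathbf Y(s)$ for the noise-free part of $\mathbf Y$ in state $s$, and let $C_\ell=(W'',\mathbf Y^{\ell-1},S^{\ell-1})$. The state $S_\ell$ is independent of the messages, the past and the current inputs. The chain rule therefore gives

$$\frac{I(W';\mathbf Y^n,S^n\mid W'')}{n\log\rho}=\sum_s\Pr[S=s]\Big(\bar J(\mathbf Y(s)\mid C)-\bar J(\mathbf Y(s)\mid C,W')\Big).\tag{15}$$

We apply Fano's inequality and (15) three times.

#### 1) Transmitter cut

Take $W'=\mathbf W_i$, $W''=(\mathbf W_j,\mathbf W_k)$ and $\mathbf Y=(\mathbf Y_j,\mathbf Y_k)$. Then $C_\ell$ determines $\mathbf X_{j,\ell}$ and $\mathbf X_{k,\ell}$. Drop the negative term in (15) and use (14) with $\mathbf L=\mathbf 0$. This gives $d_{ij}+d_{ik}\lesssim\Gamma_i$.

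#### 2) Leakage

Let $C_{ij,\ell}$ consist of all messages except $W_{ij}$, together with $(\mathbf Y_j^{\ell-1},\mathbf Y_k^{\ell-1},S^{\ell-1})$. It determines $\mathbf X_{j,\ell}$ and $\mathbf X_{k,\ell}$. Define

$$\lambda_{ij}=\bar J(\mathbf H_{ik}\mathbf X_i\mid C_{ij}).$$

Taking $W'=W_{ij}$, $W''$ the other five messages, and $\mathbf Y=(\mathbf Y_j,\mathbf Y_k)$ yields

$$d_{ij}\lesssim p_i\bar J([\mathbf H_{ij};\mathbf H_{ik}]\mathbf X_i\mid C_{ij})+p_{ij}\bar J(\mathbf H_{ij}\mathbf X_i\mid C_{ij})+p_{ik}\lambda_{ij}.$$

By (14) and (G1), both $\bar J$-terms are $\lesssim r_{ij}+\lambda_{ij}$, and the second is also $\lesssim m_{ij}$. Hence $d_{ij}\lesssim f_{ij}(\lambda_{ij})$.

#### 3) Receiver

Take $W'=(W_{ik},W_{jk})$, $W''=\mathbf W_k$ and $\mathbf Y=\mathbf Y_k$. Put

$$B_\ell=(\mathbf W_k,W_{ik},W_{jk},\mathbf Y_k^{\ell-1},S^{\ell-1}),\qquad\mathbf U=\mathbf H_{ik}\mathbf X_i,\qquad\mathbf U'=\mathbf H_{jk}\mathbf X_j.$$

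The positive terms in (15) sum to $\lesssim\Gamma_k$, so

$$d_{ik}+d_{jk}+p_k\bar J(\mathbf U+\mathbf U'\mid B)+p_{ki}\bar J(\mathbf U\mid B)+p_{kj}\bar J(\mathbf U'\mid B)\lesssim\Gamma_k.\tag{16}$$

Now $B_\ell$ is part of $C_{ij,\ell}$, and $C_{ij,\ell}$ determines $\mathbf U'_\ell$. Conditioning on $C_{ij}$, or symmetrically on $C_{ji}$, shows that

$$\bar J(\mathbf U\mid B)\ge\lambda_{ij},\quad\bar J(\mathbf U'\mid B)\ge\lambda_{ji},\quad\bar J(\mathbf U+\mathbf U'\mid B)\ge\max\{\lambda_{ij},\lambda_{ji}\}.\tag{17}$$

Let $\mathbf Q$ project orthogonally onto $(\operatorname{span}\mathbf H_{ik})^\perp$. Split $\mathbf U+\mathbf U'+\mathbf Z'$ into its components along $\mathbf Q$ and $\mathbf I-\mathbf Q$, whose noises are independent. Apply the chain rule and condition the second component further on $C_{ij}$. This gives

$$\bar J(\mathbf U+\mathbf U'\mid B)\ge\bar J(\mathbf Q\mathbf U'\mid B)+\lambda_{ij}.$$

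Since $\operatorname{rank}\mathbf H_{jk}-\operatorname{rank}\mathbf Q\mathbf H_{jk}=m_{jk}-(m_k-m_{ik})=c_k$, inequalities (14) and (17) give $\lambda_{ji}-c_k\lesssim\bar J(\mathbf Q\mathbf U'\mid B)$. Substituting these bounds into (16) yields

$$d_{ik}+d_{jk}+g_k(\lambda_{ij},\lambda_{ji})\lesssim\Gamma_k.$$

The $d_{ij}$ and $\lambda_{ij}$ are bounded. Passing to subsequences, every limit point of $\mathbf R/\log\rho$ as $\rho\to\infty$ satisfies (7). Since $\mathcal P$ is a polytope closed under decreasing coordinates, $\mathcal D\subseteq\mathcal P$. This completes the proof of Theorem 2 and of the inclusion in Theorem 3.

### C. One Intermittent Node

Here $p_i=\tau$ and $p_{23}=p_{32}=\bar\tau$, and all other $p_{ij}$ vanish. Since $m_2\ge m_3$, we have $\Gamma_1=\tau m_1$, $\Gamma_2=\tau m_2+\bar\tau m_3$ and $\Gamma_3=m_3$.

Both (4) and (7) imply $d_{23},d_{32}\le m_3$. In this range, the least values allowed by (7b) are

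$$\begin{aligned}
\lambda_{12}&=(d_{12}/\tau-r_{12})^+,&\lambda_{21}&=(d_{21}-\tau(m_2-m_3))^+,&\lambda_{23}&=(d_{23}-r_{23})^+,\\
\lambda_{13}&=(d_{13}/\tau-r_{13})^+,&\lambda_{31}&=d_{31},&\lambda_{32}&=(d_{32}-r_{32})^+.
\end{aligned}$$

As $g_k$ is nondecreasing, we may insert these values into (7c) and expand the maxima.

- For $k=1$ we obtain (4c)–(4f), using $m_1+r_{23}+r_{32}+c_1=m_2+m_3$.
- For $k=2$ we obtain (4g), (4h) and $d_{12}+d_{13}+d_{31}+d_{32}\le\tau m_1+m_3$. The last inequality is the sum of (4a) and (4b).
- For $k=3$, inequality (4a) gives $\lambda_{12}\le m_{13}=c_3$. Hence $g_3=\max\{\lambda_{21},\tau\lambda_{12}+\bar\tau\lambda_{21}\}$, which yields (4i)–(4l).

Finally, (7a) is (4a) for node 1 and (4b) for node 3. For node 2 it follows from (4j). This proves Theorem 1.

## V. Link Intermittency

If only the two links of one node are active, that node may receive a sum of which no other node learns anything. Invariant (11) then fails. We show that this can cause a real loss, using a dependence-balance argument in the spirit of Hekstra and Willems [14].

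Let all nodes have one antenna, and let the states be distributed as follows.

| Active links | 12 and 13 | 12 only | 13 only | 23 only |
|---|---|---|---|---|
| Probability | 1/6 | 1/6 | 1/6 | 1/2 |

Then $\Gamma_1=\frac12$ and $\Gamma_2=\Gamma_3=\frac56$. The tuple

$$\mathbf d^*=(\tfrac14,\tfrac14,\tfrac16,\tfrac5{18},\tfrac16,\tfrac5{18})$$

satisfies (7) with $\lambda_{12}=\lambda_{13}=\frac12$, $\lambda_{21}=\lambda_{31}=\frac15$ and $\lambda_{23}=\lambda_{32}=\frac13$. We prove that every tuple in $\mathcal D$ satisfies

$$d_{12}+d_{13}+4(d_{21}+d_{31})+\tfrac85d_{23}+d_{32}\le\tfrac52.\tag{18}$$

At $\mathbf d^*$ the left side equals $\frac{23}9>\frac52$, so this will complete the proof of Theorem 3.

Use the notation of Section IV-B with $(i,j,k)=(2,3,1)$. Let $\eta=\bar J(U+U'\mid B)$ and $\eta'=\bar J(U\mid B)+\bar J(U'\mid B)$. By (16), (17) and the leakage bound,

$$d_{21}+d_{31}+\tfrac16(\eta+\eta')\lesssim\tfrac12,\qquad d_{23}\lesssim\tfrac56\eta.\tag{19}$$

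Let $\Omega_\ell=(Y_{2,\ell},Y_{3,\ell},S_\ell)$ and $W''=(\mathbf W_1,W_{21},W_{31})$. Then

$$n(R_{23}+R_{32})\le I(W_{23},W_{32};\Omega^n,Y_1^n\mid W'')+H(W_{23},W_{32}\mid\Omega^n).\tag{20}$$

Apply (15) to the first term, noting that $B_\ell$ determines $X_{1,\ell}$. After division by $n\log\rho$, this term is $\lesssim\frac16(\eta+\eta')+\frac12\eta'$.

For the second term, $W_{23}$ is decodable from $(\mathbf W_3,\Omega^n)$ and $W_{32}$ from $(\mathbf W_2,\Omega^n)$. Fano's inequality gives

$$\begin{aligned}H(W_{23},W_{32}\mid\Omega^n)&\le I(W_{23};\mathbf W_3\mid\Omega^n)+I(W_{21};\mathbf W_3\mid\Omega^n,W_{23})+2n\\&=I(\mathbf W_2;\mathbf W_3\mid\Omega^n)+2n.\end{aligned}$$

To bound this dependence, define

$$\begin{aligned}\Delta_\ell(s)={}&I(\mathbf W_2;\mathbf W_3\mid\Omega^\ell,S_\ell=s)-I(\mathbf W_2;\mathbf W_3\mid\Omega^{\ell-1})\\&+I(\mathbf W_1;\Omega_\ell\mid\mathbf W_2,\mathbf W_3,\Omega^{\ell-1},S_\ell=s).\end{aligned}$$

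Suppose that only link 23 is active. Given $\Omega^{\ell-1}$, the output $Y_{3,\ell}$ is a function of $(\mathbf W_2,Z_{3,\ell})$, and $Y_{2,\ell}$ is a function of $(\mathbf W_3,Z_{2,\ell})$. Revealing them cannot increase the mutual information between these two pairs, which equals $I(\mathbf W_2;\mathbf W_3\mid\Omega^{\ell-1})$. The last term of $\Delta_\ell(s)$ vanishes, so $\Delta_\ell(s)\le0$.

In the other three states, $Y_{2,\ell}$ and $Y_{3,\ell}$ are noisy multiples of the scalar $X_{1,\ell}$. The chain rule then gives

$$\Delta_\ell(s)\le I(\mathbf W_1,\mathbf W_2;\Omega_\ell\mid\mathbf W_3,\Omega^{\ell-1},S_\ell=s)\le\log(1+\mathbb E|X_{1,\ell}|^2)+O(1).$$

Averaging over $s$ and summing over $\ell$ yields

$$I(\mathbf W_2;\mathbf W_3\mid\Omega^n)+I(\mathbf W_1;\Omega^n\mid\mathbf W_2,\mathbf W_3)\le\tfrac n2\log\rho+O(n).$$

By Fano's inequality, the second term is at least $n(R_{12}+R_{13}-1)$. Inserting these bounds into (20), we find

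$$d_{12}+d_{13}+d_{23}+d_{32}\lesssim\tfrac12+\tfrac23(\eta+\eta')-\tfrac12\eta.$$

Together with (19), this gives (18).

## VI. Conclusion

We determined the DoF region of the MIMO 3WC under arbitrary node intermittency, including the single intermittent node of [6]. One leakage variable per message describes the region, and a linear adaptive scheme attains it.

The region under general link intermittency remains open, and Section V shows that it needs further bounds. The exact region for non-adaptive encoders is also open. Finally, our achievability proof uses the genericity assumed in [6]. It does not cover, for example, scalar channels with $H_{ij}=H_{ji}$, for which (G2) fails.

## Appendix

### A. Proof of Lemma 1

A nonzero polynomial in independent continuous random variables is almost surely nonzero. Hence a matrix whose entries are polynomials in the channel coefficients almost surely has its largest possible rank. This gives (G1).

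For (G2), number the antennas consecutively, node by node. Since $\max_im_i\le(m_1+m_2+m_3)/2$, the cyclic shift by $\max_im_i$ moves every antenna to a different node. Its permutation matrix is a possible value of $\tilde{\mathbf H}$, so $\det\tilde{\mathbf H}$ is a nonzero polynomial.

For (G3), the dimension of $\mathcal M_{ij}\cap\mathcal M_{ik}$ equals the nullity of

$$\begin{bmatrix}\mathbf H_{ik}&-\mathbf H_{jk}&\mathbf 0\\\mathbf H_{ij}&\mathbf 0&-\mathbf H_{kj}\end{bmatrix}$$

minus the nullities of $\mathbf H_{jk}$ and $\mathbf H_{kj}$. The other three intersections correspond to deleting one or both of the last two block columns. Given (G1), each transversality condition is thus a lower bound on a rank, and it suffices to realize it in one channel satisfying (G1).

Start from any such channel and replace $\mathbf H_{ik}$ by $\mathbf H_{ik}\mathbf T$ for a generic invertible $\mathbf T$. This preserves (G1), moves $\mathcal N_{ij},\mathcal M_{ij}$ by $\mathbf T^{-1}$, and fixes $\mathcal N_{ik},\mathcal M_{ik}$. The image of a subspace under a generic invertible map is transversal to any fixed subspace. ∎

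### B. Proof of Lemma 2

The first assertions are standard properties of differential entropy. For a fixed matrix $\mathbf L_0$ and independent standard noises $\mathbf Z',\mathbf Z''$,

$$\begin{aligned}J(\mathbf L_0\mathbf B\mid C)&\le I(\mathbf B;\mathbf B+\mathbf Z'\mid C)+I(\mathbf B;\mathbf L_0\mathbf B+\mathbf Z''\mid\mathbf B+\mathbf Z',C)\\&\le J(\mathbf B\mid C)+h(\mathbf Z''-\mathbf L_0\mathbf Z')-h(\mathbf Z'').\end{aligned}$$

Write $\mathbf L'=\mathbf L_1\mathbf L+\mathbf L_2$ with $\operatorname{rank}\mathbf L_2=r$. Apply the inequality with $\mathbf B=[\mathbf L\mathbf A;\mathbf L_2\mathbf A]$ and $\mathbf L_0=[\mathbf L_1\ \mathbf I]$, and use subadditivity. The Gaussian maximum-entropy bound gives $J(\mathbf L_2\mathbf A\mid C)\le r\log(1+\mathbb E\|\mathbf A\|^2)+O(1)$, which completes the proof. ∎

### C. Proof of Lemma 3

Start with the six chains $\{\mathbf 0\}\subseteq\mathcal N_{ij}\subseteq\mathcal M_{ij}\subseteq\mathbb C^{m_i}$. By (G3), the two chains at each node are memberwise transversal. We refine them one real dimension at a time and keep this property.

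Let $E\subsetneq E'$ be consecutive members of a chain, and let $F$ be a member of the other chain at the same node. We insert $E+\mathbb R\mathbf t$ for some $\mathbf t\in E'\setminus E$.

If $E+F$ is the whole space, every $\mathbf t$ preserves transversality to $F$. Otherwise $E\cap F=\{\mathbf 0\}$, and the transversality of $E'$ and $F$ implies $E'\not\subseteq E+F$. Every $\mathbf t\notin E+F$ then works. The unsuitable vectors thus lie in finitely many proper subspaces of $E'$, each containing $E$. A real vector space is not a finite union of proper subspaces, so a suitable $\mathbf t$ exists.

Between $\mathcal N_{ij}$ and $\mathcal M_{ij}$, we refine the chains $ij$ and $ji$ together, keeping them as preimages of one chain in $\mathcal A_k$. The excluded subspaces at nodes $i$ and $j$ contain $\ker\mathbf H_{ik}$ and $\ker\mathbf H_{jk}$, respectively. Their images are therefore proper subspaces of the common image of the two upper members. Choose a vector in that common image outside all of these subspaces, and insert a preimage of it at each of the two nodes. When no gaps remain, properties 1–3 hold. ∎
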